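\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Properties (FH) and (T) for unitary groups of C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\U_0(A)$ be the identity component of the unitary group of a unital C$^*$-algebra $A$, with the norm topology. Ando and Matsuzawa obtained property (FH) for this group when $A$ has finite exponential length, and showed that property (T) fails for the unitary groups of many algebras with a trace. We prove, for every $A$, that in any continuous affine isometric action of $\U_0(A)$ on a Hilbert space the closed commutator subgroup has a fixed point and acts continuously for the weak topology of $A$. Hence $\U_0(A)$ has property (FH) if and only if its abelianization does. We deduce that $\U_0(A)$ has property (T) whenever $A$ has no tracial state, and we determine all Kazhdan sets in that case. This characterizes property (T) for separable nuclear $A$. It also shows that $\U(\ell^2)$ has property (T) in the norm topology, which answers a question of Bekka.
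\end{abstract}

\section{Introduction and Main Results}
For $\sigma$-compact locally compact groups, Kazhdan's property (T) coincides with the fixed point property (FH) for affine isometric actions on Hilbert spaces. For larger topological groups one only has the implications
\[\text{(T)}\Rightarrow\text{(FH)}\Leftarrow\text{(OB)},\]
where (OB) requires bounded orbits in all continuous isometric actions (see \S\ref{sec:prelim} and \cite{BHV,Pestov}). The unitary groups of C$^*$-algebras are a natural class in which to compare the three properties.

Ando and Matsuzawa \cite[Theorem 4.13]{AM} proved that $\U_0(A)$ is bounded, or equivalently has (OB), exactly when the exponential length $\mathrm{cel}(A)$ is finite. This gives a sufficient condition for (FH). They also proved \cite[Theorem 4.34]{AM} that $\U(A)$ fails (T) if $A$ is separable and generates a II$_1$ factor with property Gamma in some representation. In particular it fails (T) if $A$ is separable, simple, nuclear, infinite-dimensional and has a tracial state. They suggested, before \cite[Proposition 4.37]{AM}, that failure of (T) might also be provable for algebras without tracial states.

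The known examples of infinite-dimensional Kazhdan groups are of a different kind. Shalom \cite{Shalom} and Ando--Doucha--Matsuzawa \cite{ADM} treat groups generated by elementary $n\times n$ matrices, $n\ge3$, over Banach algebras. Bekka \cite{Bekka03} proved (T) for $\U(\ell^2)$ with the strong operator topology, using the Kirillov--Olshanski classification of its representations, and Ibarluc\'ia \cite{Ibarlucia} extended this to all Roelcke precompact Polish groups. For the norm topology on $\U(\ell^2)$ the question was left open; see \cite{Bekka03} and \cite[\S3.3]{Pestov}. By a theorem of Pickrell, the representations of this group on separable spaces are continuous for the strong operator topology, but it has many others \cite{Neeb}. Schneider \cite{Schneider} has recently derived a relaxation of (T) from uniform forms of the Bergman property. That relaxation does not provide a compact Kazhdan set.

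In this paper $G=\U_0(A)$, and $N$ is the norm closure of its commutator subgroup. No separability, nuclearity or comparison hypothesis is imposed unless stated. We prove the following.
\begin{list}{}{}
\item[(i)] In every continuous affine isometric action of $G$ on a Hilbert space, $N$ has a fixed point, and the orbit maps of $N$ are continuous for the weak topology $\sigma(A,A^*)$ (Theorem \ref{thm:main}).
\item[(ii)] $G$ has (FH) if and only if the abelian group $G/N$ does. In particular $G$ has (FH) whenever $A$ has at most one tracial state (Theorem \ref{thm:FH}).
\item[(iii)] If $A$ has no tracial state, then $G$ has (T). More precisely, $Q\subset G$ is a Kazhdan set if and only if no state of $A$ is invariant under conjugation by $Q$, and there are finite sets of this kind (Theorem \ref{thm:T}).
\item[(iv)] If $A$ is separable and nuclear, then $G$ has (T) if and only if $A$ is the direct sum of a finite-dimensional algebra and an algebra without tracial states (Corollary \ref{cor:nuclear}).
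\end{list}
Statement (ii) replaces the sufficient condition of \cite{AM} by a necessary and sufficient one. Finite exponential length is not necessary for (FH), and $N$ itself may be unbounded (Examples \ref{ex:N} and \ref{ex:exotic}). Statement (iii) applies to the Cuntz algebras, to all properly infinite von Neumann algebras, and to the stably finite traceless algebras which arise from the solution of the quasitrace problem \cite{QT}. The continuity assertion in (i) is due to Kirillov and Olshanski when $A=\mathbb{K}(\ell^2)+\mathbb{C}1$ (see \cite{Neeb}). We do not decide property (T) for all non-nuclear algebras with traces. For instance, the case $A=C_r^*(\mathrm{SL}_3(\mathbb{Z}))$ is not covered.

The difficulty is that a continuous representation of a Banach--Lie group need not have differentiable vectors. In \S\ref{sec:reg} we show that the points with $\frac34$-H\"older orbit map are dense. This rests on a Grothendieck type inequality for operators from a C$^*$-algebra to $L^{1/2}$, which is proved in the Appendix. Since $2\cdot\frac34>1$, the corresponding matrix coefficients are differentiable. In \S\ref{sec:comm} we show that their derivatives form a relatively weakly compact set, which allows us to shorten paths in $\U(A^{**})$ instead of $\U(A)$. In \S\ref{sec:FHT} we derive (ii)--(iv).

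\section{Preliminaries}\label{sec:prelim}
Throughout, $A$ is a unital C$^*$-algebra and $M=A^{**}$. We identify $A^*$ with $M_*$. On $\U(M)$ the $\sigma$-weak and $\sigma$-strong topologies agree. They form a group topology, for which the sets $\{u:\varphi(|u-1|^2)\le1\}$, $\varphi\in M_*^+$, are a neighborhood basis of $1$. It induces the weak topology on $\U(A)$, and $G$ is dense in $\U(M)$ by the Kaplansky density theorem.

\begin{definition}
A subset $Q$ of a topological group is a \emph{Kazhdan set} if there is $\varepsilon>0$ such that every strongly continuous unitary representation $\pi$ having a unit vector $\xi$ with $\sup_{g\in Q}\|\pi(g)\xi-\xi\|<\varepsilon$ has a nonzero invariant vector. The group has \emph{property} (T) if it has a compact Kazhdan set. It has \emph{property} (FH) if each of its continuous affine isometric actions on a real Hilbert space has a fixed point. It has \emph{property} (OB) if all of its continuous isometric actions on metric spaces have bounded orbits.
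\end{definition}

Let $\pi$ be an orthogonal representation of a group on a real Hilbert space $H$. A \emph{cocycle} is a map $b$ into $H$ with $b(gh)=b(g)+\pi(g)b(h)$. No continuity is assumed unless stated. The associated affine action is $\alpha_gx=\pi(g)x+b(g)$, and it has a fixed point as soon as $b$ is bounded \cite[Proposition 2.2.9]{BHV}. We put $\partial v(g)=\pi(g)v-v$, so that $(b+\partial v)(g)=\alpha_gv-v$. Note that
\begin{equation}\label{eq:cocycle}
\|b(gh)\|=\|b(h)-b(g^{-1})\|\le\|b(g)\|+\|b(h)\|.
\end{equation}

The \emph{exponential length} of $g\in G$ is
\[|g|=\inf\Big\{\sum_j\|a_j\|: g=e^{ia_1}\cdots e^{ia_m},\ a_j\in A_\sa\Big\},\]
and $\mathrm{cel}(A)=\sup_g|g|$. The length is symmetric, subadditive and conjugation invariant. For $t\le1$ we have $\{g:|g|\le t\}=\{e^{ia}:a\in A_\sa,\ \|a\|\le t\}$ by \cite{Ringrose}. The power series of the exponential shows that, uniformly for $a,a'$ in bounded subsets of $A_\sa$,
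\begin{equation}\label{eq:BCH}
e^{it(a+a')}=e^{ita}e^{ita'}k\quad\text{with}\quad |k|=O(t^2)\qquad(t\to0).
\end{equation}
For a cocycle $b$ of $G$ put $\omega_b(t)=\sup\{\|b(g)\|:|g|\le t\}$. Any $g$ is a product of $\lfloor|g|/t\rfloor+1$ elements of length at most $t$, so
\begin{equation}\label{eq:growth}
\|b(g)\|\le\omega_b(t)(1+|g|/t).
\end{equation}

We use the following two known results.

\begin{theorem}[Pfitzner \cite{Pfitzner}, Akemann \cite{Akemann}]\label{thm:Pf}
Let $K\subset A^*$ be bounded, and put $p(x)=\sup_{f\in K}|f(x)|$ for $x\in M$. Suppose that $p(a_n)\to0$ for every sequence of pairwise orthogonal self-adjoint contractions $a_n\in A$. Then $K$ is relatively weakly compact, and consequently $p(x_\lambda)\to0$ for every bounded $\sigma$-strongly null net $(x_\lambda)$ in $M_\sa$.
\end{theorem}

Let $\Tr$ be the center-valued trace of the finite part of a von Neumann algebra, extended by zero on the properly infinite part. The \emph{winding} of a piecewise smooth loop $\beta$ of unitaries is $\frac1{2\pi i}\int\Tr(\beta^{-1}\beta')\,dt$. Paths and homotopies always refer to the norm topology.

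\begin{theorem}[{\cite{BW,Handelman}; see also \cite[\S2]{AV}}]\label{thm:pi1}
The unitary group of a properly infinite von Neumann algebra is simply connected. In a von Neumann algebra of type $\mathrm{II}_1$ or of type $\mathrm{I}_n$, $n<\infty$, a loop of unitaries with winding zero is null-homotopic. In type $\mathrm{I}_n$ the winding of any loop has spectrum in $\frac1n\mathbb{Z}$.
\end{theorem}

Finally, let $L^2(M)$ be the standard form of $M$, with conjugation $J$ \cite{Haagerup75}. The formula $\kappa(u)=uJuJ$ defines a norm-continuous unitary representation of $G$. Let $\xi_\varphi$ be the vector of the positive cone which represents $\varphi\in M_*^+$, and put $(u\cdot\varphi)(x)=\varphi(u^*xu)$. Then $\kappa(u)\xi_\varphi=\xi_{u\cdot\varphi}$, and the Powers--St\o rmer inequality $\|\xi_\varphi-\xi_{\varphi'}\|^2\le\|\varphi-\varphi'\|$ holds.

\section{Regularity of Cocycles}\label{sec:reg}
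The aim of this section is the following theorem.

\begin{theorem}\label{thm:Holder}
Let $b$ be a continuous cocycle of $G$ and let $\varepsilon>0$. There is a vector $v$ with $\|v\|<\varepsilon$ such that $\omega_{b+\partial v}(t)=O(t^{3/4})$ as $t\to0$.
\end{theorem}

We first obtain the exponent $\frac12$ by a soft argument. We then obtain the exponent $1$ for the additive group of a C$^*$-algebra, which approximates $G$ at small scales.

\subsection{Averaging over Random Walks}
The next lemma plays the role of the change of density in Maurey--Nikishin factorization \cite{Maurey}.

\begin{lemma}\label{lem:walk}
Let $b$ be a cocycle of a group $\Gamma$, let $S\subset\Gamma$ be symmetric with $1\in S$, and let $\ell\colon S\to[0,\infty)$ satisfy $\ell(1)=0$ and $\ell(g^{-1})=\ell(g)$. Let $r\ge0$. Suppose that
\[n\int\ell\,d\nu\le1\quad\Longrightarrow\quad\int\|b\|^2\,d\nu^{*n}\le r^2\]
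for all $n\ge1$ and all finitely supported symmetric probability measures $\nu$ on $S$. Then there is $v$ with $\|v\|\le r$ and $\|(b+\partial v)(g)\|^2\le r^2\ell(g)$ for all $g\in S$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be the convex set of finitely supported positive measures $\lambda$ on $S$ with $\int\ell\,d\lambda\le1$. Put $D(x,\lambda)=\int\|\alpha_gx-x\|^2d\lambda(g)$. We claim that for each $\lambda\in\mathcal{C}$ there is $x$ with $\|x\|\le r$ and $D(x,\lambda)\le r^2$.

We may assume that $\lambda$ is symmetric. Choose $n=2k+1\ge2\lambda(S)$ with $k\ge1$, and let $\nu=\lambda/n+(1-\lambda(S)/n)\delta_1$. The operator $P=\int\pi\,d\nu$ is positive. Put $d=\int b\,d\nu$ and
\[x_j=\int b\,d\nu^{*j}=(1+P+\dots+P^{j-1})d,\qquad s_j=\int\|b\|^2d\nu^{*j}.\]
By (\ref{eq:cocycle}) and symmetry, $s_{j+1}-s_j=s_1-2\ip{d}{x_j}$. These increments decrease with $j$, because $P\ge0$. Expanding the square gives
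\[D(x,\nu)=s_1-4\ip{d}{x}+2\ip{(1-P)x}{x}.\]
Since $(1-P)x_k=d-P^kd$ and $x_k+P^kx_k=x_{2k}$, we obtain
\[D(x_k,\nu)=s_1-2\ip{d}{x_{2k}}=s_n-s_{n-1}\le s_n/n.\]
Thus $D(x_k,\lambda)\le s_n\le r^2$. Also $\|x_k\|^2\le s_k\le r^2$, which proves the claim.

The function $D$ is affine in $\lambda$, and it is convex and weakly lower semicontinuous in $x$. By the minimax theorem, a single $v$ in the weakly compact ball of radius $r$ satisfies $D(v,\lambda)\le r^2$ for all $\lambda\in\mathcal{C}$. Now apply this to multiples of Dirac measures.
\end{proof}

\begin{lemma}\label{lem:half}
Let $b$ be a cocycle of $G$ with $\omega_b(t)\le\frac13$. There is $w$ with $\|w\|\le1$ and $\omega_{b+\partial w}(st)\le s^{1/2}$ for $0<s\le1$.
\end{lemma}

\begin{proof}
Take $S=\{g:|g|\le t\}$ and $\ell(g)=|g|/t$. Let $g_1,\dots,g_n$ be independent with law $\nu$, where $n\int\ell\,d\nu\le1$. Then $Y=\sum_j\ell(g_j)$ satisfies $\E Y\le1$ and $\E Y^2\le2$. By (\ref{eq:growth}), $\E\|b(g_1\cdots g_n)\|^2\le\frac19\E(1+Y)^2\le1$. So Lemma \ref{lem:walk} applies with $r=1$.
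\end{proof}

\subsection{The Additive Group of a C$^*$-algebra}
The passage from positive definite functions to operators into $L^0$ in the next proof is classical \cite{AMM}. It is also used in \cite[\S3.1]{AM}.

\begin{proposition}\label{prop:add}
There is an absolute constant $C_0$ with the following property. Let $B$ be a unital C$^*$-algebra, and let $c$ be a cocycle of the additive group $B_\sa$ such that $\|c(a)\|\le\|a\|^{1/2}$ whenever $\|a\|\le1$. Then:
\begin{list}{}{}
\item[{\rm(i)}] there is a state $\varphi$ of $B$ such that $c(a)\to0$ as $\varphi(a^4)\to0$;
\item[{\rm(ii)}] there is $v$ with $\|v\|\le C_0$ and $\|(c+\partial v)(a)\|\le C_0\|a\|$ whenever $\|a\|\le1$.
\end{list}
\end{proposition}

\begin{proof}
By Schoenberg's theorem, $f(a)=\exp(-\|c(a)\|^2)$ is positive definite. It satisfies $1-f(a)\le\min(1,\|a\|)$, so it is continuous. The theorems of Bochner and Kolmogorov give a probability space $\Omega$ and a linear map $W\colon B_\sa\to L^0(\Omega;\mathbb{R})$ with $f(a)=\E\cos(Wa)$. For a constant $\gamma>0$ we have $|s|^{1/2}=\gamma\int_0^\infty(1-\cos ts)t^{-3/2}dt$. Hence
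\[\E|Wa|^{1/2}\le\gamma\int_0^\infty\min(1,t\|a\|)\,t^{-3/2}dt=4\gamma\|a\|^{1/2}.\]
So the complex linear extension of $W$ maps $B$ into $L^{1/2}(\Omega)$, with an absolute bound. By Theorem A of the Appendix, there are a state $\varphi$ and an absolute constant $C$ such that
\[1-f(a)\le2\E|Wa|^{1/2}\le C\varphi(a^4)^{1/8}\qquad(a\in B_\sa).\]
This proves (i). It also gives an absolute $\delta>0$ such that $\|c(a)\|\le1$ whenever $\varphi(a^4)^{1/4}\le\delta$. By subadditivity, $\|c(a)\|\le1+\varphi(a^4)^{1/4}/\delta$ for all $a\in B_\sa$.

Let $a_1,\dots,a_n$ be independent copies of a symmetric, finitely valued random element of the unit ball of $B_\sa$, with $n\E\|a_1\|^2\le1$. Put $x=\sum_ja_j$. In $\E x^4$, only the monomials in which every index occurs an even number of times survive. Therefore
\[\|\E x^4\|\le n\E\|a_1\|^4+3(n\E\|a_1\|^2)^2\le4,\]
and $\E\|c(x)\|^2\le(1+\sqrt2/\delta)^2$. Lemma \ref{lem:walk}, with $S$ the unit ball and $\ell(a)=\|a\|^2$, gives (ii) with $C_0=1+\sqrt2/\delta$.
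\end{proof}

\subsection{Return to the Unitary Group}
We use a blow-up and iteration argument of the kind familiar from elliptic regularity theory. Fix $\theta\in(0,1)$ with $3C_0\theta<\theta^{3/4}$, and put $C_1=3(C_0+2)$.

\begin{lemma}\label{lem:step}
There is $t_0\in(0,1]$ with the following property. If $0<t\le t_0$, $r>0$, and $b$ is a cocycle of $G$ with $\omega_b(t)\le r$, then there is $v$ with $\|v\|\le C_1r$ and $\omega_{b+\partial v}(\theta t)\le\theta^{3/4}r$.
\end{lemma}

\begin{proof}
By scaling we may take $r=\frac13$. Suppose that there are counterexamples $(\pi_n,H_n,b_n,t_n)$ with $t_n\le1$ and $t_n\to0$. Lemma \ref{lem:half} gives $b_n'=b_n+\partial w_n$ with $\|w_n\|\le1$ and $\omega_{b_n'}(st_n)\le s^{1/2}$ for $s\le1$. Consider the following normal subgroups of $G^{\mathbb{N}}$:
\[\mathcal{G}=\{(g_n):\sup_n|g_n|/t_n<\infty\},\qquad\mathcal{G}_0=\{(g_n):|g_n|/t_n\to0\}.\]
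Let $H$ be the ultraproduct of the spaces $H_n$ along a free ultrafilter, and let $\Pi$ be the coordinatewise representation of $\mathcal{G}$ on $H$. By (\ref{eq:growth}), $\tilde b((g_n))=(b_n'(g_n))$ defines a cocycle of $\mathcal{G}$, and it vanishes on $\mathcal{G}_0$. For $k\in\mathcal{G}_0$ and $g\in\mathcal{G}$ we have
\[\Pi(k)\tilde b(g)=\tilde b(kg)=\tilde b(g\cdot g^{-1}kg)=\tilde b(g).\]
So $\tilde b$ is a cocycle of $\mathcal{G}/\mathcal{G}_0$ with values in the space of $\mathcal{G}_0$-fixed vectors.

Let $B=\ell^\infty(\mathbb{N},A)$. By (\ref{eq:BCH}), the map $(a_n)\mapsto(e^{it_na_n})\mathcal{G}_0$ is a homomorphism from $B_\sa$ to $\mathcal{G}/\mathcal{G}_0$. Composing it with $\tilde b$ gives a cocycle $c$ as in Proposition \ref{prop:add}. Represent the vector $v$ from part (ii) of that proposition by a sequence $(v_n)$ with $\|v_n\|\le C_0+1$.

Since $\|w_n+v_n\|\le C_1/3$ and $b_n$ is a counterexample, there is $a_n\in A_\sa$ with
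\[\|a_n\|\le\theta,\qquad\|(b_n'+\partial v_n)(e^{it_na_n})\|>\theta^{3/4}/3.\]
For $a=(a_n)$ we get $\|(c+\partial v)(a)\|\ge\theta^{3/4}/3>C_0\|a\|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Holder}]
Given $r>0$, choose $t\le t_0$ with $\omega_b(t)\le r$. Starting from $b_0=b$, Lemma \ref{lem:step} yields $b_{k+1}=b_k+\partial v_k$ with
\[\omega_{b_k}(\theta^kt)\le\theta^{3k/4}r,\qquad\|v_k\|\le C_1\theta^{3k/4}r.\]
The vector $v=\sum_kv_k$ has norm less than $\varepsilon$ if $r$ is small. Moreover
\[\omega_{b+\partial v}(\theta^kt)\le\omega_{b_k}(\theta^kt)+2\sum_{j\ge k}\|v_j\|=O(\theta^{3k/4}).\]
Since $\omega_{b+\partial v}$ is monotone, the theorem follows.
\end{proof}

\section{The Commutator Subgroup}\label{sec:comm}
\begin{theorem}\label{thm:main}
Let $A$ be a unital C$^*$-algebra, and let $\alpha$ be a continuous affine isometric action of $G=\U_0(A)$ on a real Hilbert space $H$. Let $N=\overline{[G,G]}$. Then:
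\begin{list}{}{}
\item[{\rm(i)}] $N$ has a fixed point in $H$;
\item[{\rm(ii)}] for every $x\in H$, the map $N\ni u\mapsto\alpha_ux$ is continuous from $\sigma(A,A^*)$ to the norm topology of $H$.
\end{list}
\end{theorem}

We need three lemmas. In all of them $b$ is a cocycle of $G$ with
\begin{equation}\label{eq:H}
\|b(g)\|\le|g|^{3/4}\qquad(|g|\le1),
\end{equation}
and $L(g)=(1+\|b(g)\|^2)^{1/2}$.

\begin{lemma}\label{lem:seminorm}
There is a seminorm $p\le5\|\cdot\|$ on $M_\sa$, $\sigma$-strongly continuous on bounded sets, such that
\[L(ge^{ia})\le L(g)+2p(a)\qquad(g\in G,\ a\in A_\sa).\]
\end{lemma}

\begin{proof}
Let $\mathcal{E}$ be the set of $\eta\in H$ with $\|\eta\|\le1$ and $\|\pi(h)\eta-\eta\|\le2|h|^{3/4}$ whenever $|h|\le1$.

\textbf{Step 1.} Fix $\eta\in\mathcal{E}$ and put $F(h)=\ip{b(h)}{\eta}$. For $|h|,|k|\le1$,
\begin{equation}\label{eq:defect}
|F(hk)-F(h)-F(k)|=|\ip{b(k)}{\pi(h^{-1})\eta-\eta}|\le2|h|^{3/4}|k|^{3/4}.
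\end{equation}
In particular $|F(e^{ia})-2F(e^{ia/2})|\le\|a\|^{3/2}$ when $\|a\|\le1$. By telescoping, the limit $f_\eta(a)=\lim_j2^jF(e^{i2^{-j}a})$ exists for every $a\in A_\sa$, and
\begin{equation}\label{eq:Taylor}
|\ip{b(e^{ia})}{\eta}-f_\eta(a)|\le4\|a\|^{3/2}\qquad(\|a\|\le1).
\end{equation}
By (\ref{eq:BCH}), (\ref{eq:H}) and (\ref{eq:defect}), we have $F(e^{it(a+a')})=F(e^{ita})+F(e^{ita'})+O(t^{3/2})$. So $f_\eta$ is additive. It is bounded by $5$ on the unit ball, hence extends to a hermitian element of $A^*$ of norm at most $5$. Put $p(x)=\sup_{\eta\in\mathcal{E}}|f_\eta(x)|$ for $x\in M_\sa$.

\textbf{Step 2.} Let $(a_n)$ be a sequence of pairwise orthogonal self-adjoint contractions in $A$. They generate an abelian unital C$^*$-algebra $B$, and $a\mapsto b(e^{ia})$ is a cocycle of $B_\sa$ to which Proposition \ref{prop:add} applies. Since $\sum_n\varphi(a_n^4)\le1$ for every state $\varphi$, we get $b(e^{ita_n})\to0$ for each $t\in(0,1]$. By (\ref{eq:Taylor}),
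\[p(a_n)\le t^{-1}\|b(e^{ita_n})\|+4t^{1/2}.\]
Hence $p(a_n)\to0$, and Theorem \ref{thm:Pf} gives the continuity of $p$.

\textbf{Step 3.} The cocycle identity gives $\pi(h)b(k)-b(k)=\pi(k)b(k^{-1}hk)-b(h)$. Because the length is conjugation invariant, $\eta=b(g^{-1})/L(g)$ belongs to $\mathcal{E}$ for every $g\in G$. By (\ref{eq:cocycle}),
\[L(ge^{ia})^2-L(g)^2=\|b(e^{ia})\|^2-2L(g)\ip{b(e^{ia})}{\eta}.\]
Dividing by $L(ge^{ia})+L(g)$ and using (\ref{eq:Taylor}), we find
\[|L(ge^{ia})-L(g)|\le2p(a)+9\|a\|^{3/2}\qquad(\|a\|\le1).\]
For general $a$, apply this $m$ times to $a/m$ and let $m\to\infty$.
\end{proof}

For $x_1,\dots,x_k\in M_\sa$, let $[x_1,\dots,x_k]$ be the path from $1$ to $e^{ix_1}\cdots e^{ix_k}$ whose $j$-th segment is $s\mapsto e^{ix_1}\cdots e^{ix_{j-1}}e^{isx_j}$, $0\le s\le1$. We parametrize the whole path by $[0,1]$.

\begin{lemma}\label{lem:lift}
Let $\gamma$ be a path in $G$ from $1$ to $u$. Suppose that $\gamma$ is homotopic in $\U(M)$, with fixed endpoints, to $\delta=[x_1,\dots,x_k]$. Then $L(u)\le1+2\sum_jp(x_j)$.
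\end{lemma}

\begin{proof}
Let $I$ be the directed set of $\sigma$-strong$^*$ neighborhoods of $0$ in $M$. Let $\mathcal{D}$ be the C$^*$-algebra of bounded $I$-indexed nets in $A$ which converge $\sigma$-strongly$^*$ in $M$. It contains $A$ as the constant nets. The limit map $q\colon\mathcal{D}\to M$ is a $*$-homomorphism, and it is onto by the Kaplansky density theorem.

The loop $t\mapsto\gamma(t)^{-1}\delta(t)$ is null-homotopic. Cutting a based null-homotopy into small steps and taking logarithms, we write this loop as $e^{ih_1}\cdots e^{ih_m}$ with self-adjoint $h_l\in C_0((0,1),M)$. Lift each $h_l$ to a self-adjoint $\tilde h_l\in C_0((0,1),\mathcal{D})$. Then $\tilde\delta=\gamma e^{i\tilde h_1}\cdots e^{i\tilde h_m}$ is a path in $\U(\mathcal{D})$ from $1$ to the constant net $u$, and $q\circ\tilde\delta=\delta$.

Take a partition $0=t_0<\dots<t_n=1$ which contains the break points of $\delta$. If it is fine enough, the principal logarithms $d_l=-i\log(\tilde\delta(t_{l-1})^{-1}\tilde\delta(t_l))$ exist in $\mathcal{D}_\sa$, and $q(d_l)=s_lx_j$ whenever $[t_{l-1},t_l]$ lies in the $j$-th segment. Here $s_l\ge0$, and the $s_l$ belonging to one segment sum to $1$.

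At each coordinate $\iota\in I$ we have the exact factorization $u=e^{id_{1,\iota}}\cdots e^{id_{n,\iota}}$ in $A$. Lemma \ref{lem:seminorm} gives $L(u)\le1+2\sum_lp(d_{l,\iota})$. Along $I$, the right side converges to $1+2\sum_lp(q(d_l))=1+2\sum_jp(x_j)$.
\end{proof}

\begin{lemma}\label{lem:short}
Let $u\in[G,G]$, and write $u=e^{ih}$ with $h\in M_\sa$ and $\|h\|\le\pi$. There are projections $e,f$ in the finite part of $M$ with $\Tr(e+f)=|\Tr(h)|/2\pi$ such that
\[L(u)\le1+2p(h)+4\pi p(e)+4\pi p(f).\]
\end{lemma}

\begin{proof}
Since $u$ is a product of commutators of products of exponentials, we can write $u=e^{ia_1}\cdots e^{ia_m}$ with $a_j\in A_\sa$ and $\sum_ja_j=0$. Let $\gamma=[a_1,\dots,a_m]$. The loop which follows $[h]$ and returns along $\gamma$ has winding $z=\Tr(h)/2\pi$. We have $\|z\|\le\frac12$, and on the type I$_n$ summand the spectrum of $z$ lies in $\frac1n\mathbb{Z}$. Hence there are projections $e,f$ in the finite part of $M$ with $\Tr(e)=z_+$ and $\Tr(f)=z_-$.

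Let $y_n$ be the central projection onto the sum of the type I$_k$ summands of $M$ with $n<k<\infty$. Consider the path
\[\delta_n=[h(1-y_n),\,-2\pi e(1-y_n),\,2\pi f(1-y_n),\,a_1y_n,\dots,a_my_n]\]
from $1$ to $u$. In $My_n$ it is a reparametrization of $\gamma y_n$. The algebra $M(1-y_n)$ is a finite direct sum of algebras covered by Theorem \ref{thm:pi1}, and
\[\Tr(h-2\pi e+2\pi f)=0=\Tr\Big(\sum_ja_j\Big).\]
Therefore $\delta_n$ is homotopic to $\gamma$ with fixed endpoints. Apply Lemma \ref{lem:lift} and let $n\to\infty$, using that $y_n\to0$ $\sigma$-strongly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Holder}, for a dense set of $x\in H$ a positive multiple $b$ of the cocycle $g\mapsto\alpha_gx-x$ satisfies (\ref{eq:H}). Fix such an $x$. Lemma \ref{lem:short} gives $L\le1+50\pi$ on $[G,G]$, and hence on $N$. This proves (i).

Since the action is isometric, it suffices to prove (ii) for these $x$, and it suffices to prove continuity at $1$. Let $u_\lambda\to1$ weakly in $[G,G]$, and take $h_\lambda,e_\lambda,f_\lambda$ from Lemma \ref{lem:short}. From $|h_\lambda|\le\frac\pi2|u_\lambda-1|$, an inequality between commuting operators, we get $h_\lambda\to0$ $\sigma$-strongly. For every normal tracial state $\tau$ of $M$,
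\[2\pi\tau(e_\lambda+f_\lambda)=\tau(|\Tr(h_\lambda)|)\le\tau(|h_\lambda|)\to0.\]
On bounded subsets of a finite von Neumann algebra, the $2$-seminorms of the normal traces define the $\sigma$-strong topology. So $e_\lambda,f_\lambda\to0$ $\sigma$-strongly, and Lemma \ref{lem:short} gives $b(u_\lambda)\to0$.

Thus for each $\varepsilon>0$ there is a weakly open $V\ni1$ with $\|b\|\le\varepsilon$ on $V\cap[G,G]$. As $V$ is norm open, the same bound holds on $V\cap N$.
\end{proof}

\section{Properties (FH) and (T)}\label{sec:FHT}
\subsection{Property (FH)}
By the Trotter formula, $a\mapsto e^{2\pi ia}N$ is a continuous homomorphism of $A_\sa$ onto $G/N$. Its kernel contains the closed real span of the elements $uau^*-a$ with $u\in G$ and $a\in A_\sa$. By the Hahn--Banach theorem and uniqueness of the Jordan decomposition, this span consists of the elements annihilated by all tracial states. In particular, $N=G$ if $A$ has no tracial state, and $G/N$ is a quotient of $\mathbb{T}$ if $A$ has exactly one.

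In general, let $T(A)$ be the tracial state space and $\mathrm{Aff}\,T(A)$ the Banach space of continuous affine real functions on it. Let $\Lambda_A$ be the closure of the group of functions $\tau\mapsto\frac1{2\pi i}\int\tau(\beta^{-1}\beta')\,dt$, where $\beta$ runs over the piecewise smooth loops in $G$. Thomsen \cite[\S3]{Thomsen} showed that the de la Harpe--Skandalis determinant is an isomorphism of topological groups from $G/N$ onto $\mathrm{Aff}\,T(A)/\Lambda_A$.

\begin{theorem}\label{thm:FH}
For a unital C$^*$-algebra $A$, the following conditions are equivalent.
\begin{list}{}{}
\item[{\rm(i)}] $\U_0(A)$ has property {\rm(FH)}.
\item[{\rm(ii)}] The abelian group $\mathrm{Aff}\,T(A)/\Lambda_A$ has property {\rm(FH)}.
\end{list}
They hold if $A$ has at most one tracial state. If $A$ has finitely many extremal tracial states, they hold if and only if $\Lambda_A$ separates the points of $T(A)$.
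\end{theorem}

\begin{proof}
Property (FH) passes to quotients. Conversely, in any continuous affine isometric action of $G$, the $N$-fixed points form a nonempty closed affine subspace by Theorem \ref{thm:main}, and $G/N$ acts continuously on it. This proves the equivalence.

If there is at most one tracial state, then $G/N$ is compact. Finally, the quotient of $\mathbb{R}^n$ by a closed subgroup is compact if the subgroup spans $\mathbb{R}^n$, and it maps onto $\mathbb{R}$ otherwise. Since $\Lambda_A$ contains the constant function $1$, it spans if and only if it separates the tracial states.
\end{proof}

\begin{example}\label{ex:N}
The exponential length can be unbounded on $N$, so Theorem \ref{thm:main}(i) is not a consequence of boundedness. Let $X$ be the Hilbert cube and $A=C(X,M_2(\mathbb{C}))$. Splitting exponents into their scalar and traceless parts shows that every $u\in G$ has the form $e^{if}v$ with $f\in C(X,\mathbb{R})$ and $v\in N$. If the length were bounded on $N$, every $u\in G$ would be a product of a bounded number of exponentials. This is impossible, since the exponential rank of the quotient $C([0,1]^d,M_2(\mathbb{C}))$ tends to infinity with $d$ \cite{Phillips}.
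\end{example}

\begin{example}\label{ex:exotic}
There is a separable simple nuclear $A$ such that $\U_0(A)$ has (FH) and $\mathrm{cel}(A)=\infty$.

By Banaszczyk \cite[\S5]{Banaszczyk}, the real Banach space $c_0$ has a discrete subgroup $\Gamma$ such that $c_0/\Gamma$ has no nontrivial strongly continuous unitary representation. Regard $c_0$ as the $c_0$-sum of countably many copies of itself, and let $\Lambda=\bigoplus_nn\Gamma$. This is a countable discrete subgroup, and the quotient metric on $c_0/\Lambda$ is unbounded. The group $c_0/\Lambda$ again has only trivial strongly continuous unitary representations. By Schoenberg's theorem all of its continuous cocycles vanish.

Let $\Delta$ be the simplex of probability measures on $\mathbb{N}\cup\{\infty\}$, so that $\mathrm{Aff}\,\Delta=\mathbb{R}1\oplus c_0$. With the strict order, $\mathbb{Z}1\oplus\Lambda$ is a simple weakly unperforated ordered group, all of whose states come from $\Delta$. By Elliott's range theorem \cite{Elliott} there is a separable simple unital nuclear $A$ with $T(A)=\Delta$ and $K_0(A)=\mathbb{Z}1\oplus\Lambda$, paired by the inclusion. After tensoring with the Jiang--Su algebra, the map $\pi_1(\U_0(A))\to K_0(A)$ is an isomorphism \cite{Jiang}. Then $G/N\cong\mathbb{T}\times c_0/\Lambda$, which has (FH) and is unbounded.
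\end{example}

\subsection{Property (T)}
For $Q\subset G$, call a state $\varphi$ of $A$ \emph{$Q$-central} if $u\cdot\varphi=\varphi$ for all $u\in Q$. A $G$-central state is tracial, since $G$ spans $A$. We write $\pi(\mu)=\int\pi\,d\mu$.

\begin{theorem}\label{thm:T}
Let $A$ be a unital C$^*$-algebra without tracial states, and let $G=\U_0(A)$.
\begin{list}{}{}
\item[{\rm(i)}] Every strongly continuous unitary representation $\pi$ of $G$ extends to a strongly continuous representation of $\U(A^{**})$ with its $\sigma$-strong topology.
\item[{\rm(ii)}] If $\pi$ has no nonzero invariant vector, then
\[\|\pi(\mu)\|\le\|\kappa(\mu)\|^{1/2}\]
for every finitely supported symmetric probability measure $\mu$ on $G$.
\item[{\rm(iii)}] A subset $Q\subset G$ is a Kazhdan set if and only if $A$ has no $Q$-central state.
\end{list}
In particular, $G$ has property {\rm(T)}, with a finite Kazhdan set.
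\end{theorem}

The hypothesis implies that $M$ is properly infinite. In the next three lemmas, $\pi$ is a continuous unitary representation of $\U(M)$, with the $\sigma$-strong topology, on a Hilbert space $H$. We say that $\zeta\in H$ is \emph{controlled} by $\varphi\in M_*^+$ if
\[\|\pi(u)\zeta-\zeta\|^2\le\varphi(|u-1|^2)\qquad(u\in\U(M)).\]
For a projection $e\in M$, let $\U_e=\{u\in\U(M):u-1\in eMe\}$, and let $P_e$ be the projection onto the $\U_e$-fixed vectors. The use of such subgroups goes back to Olshanski (see \cite{Neeb}).

\begin{lemma}\label{lem:controlled}
The controlled vectors are dense in $H$.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $\varepsilon>0$. Choose $\varphi\in M_*^+$ such that $\|\partial\xi(u)\|\le\varepsilon$ whenever $\varphi(|u-1|^2)\le1$. Put $\ell(u)=4\varepsilon^{-2}\varphi(|u-1|^2)$. Then $\|\partial\xi(u)\|^2\le\varepsilon^2(1+\ell(u))$ for all $u\in\U(M)$.

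If $\nu$ is a finitely supported symmetric probability measure on $\U(M)$, then $w=\int u\,d\nu(u)$ is a self-adjoint contraction. Hence $1-w^n\le n(1-w)$. Since $|u-1|^2=2-u-u^*$, this gives $\int\ell\,d\nu^{*n}\le n\int\ell\,d\nu$. So Lemma \ref{lem:walk} applies to $\partial\xi$ with $r=\sqrt2\,\varepsilon$. It yields a controlled vector $\xi+v$ with $\|v\|\le\sqrt2\,\varepsilon$.
\end{proof}

The next lemma is an instance of the Mautner phenomenon.

\begin{lemma}\label{lem:Mautner}
If $e\sim1-e\sim1$, then $P_eP_{1-e}$ is the projection onto the $\U(M)$-invariant vectors.
\end{lemma}

\begin{proof}
The groups $\U_e$ and $\U_{1-e}$ commute, and hence so do $P_e$ and $P_{1-e}$. Let $\eta$ be fixed by both groups. Then $\eta$ is fixed by every unitary commuting with $e$. Write $e=\sum_{j\ge1}e_j$ and $1-e=\sum_{j\ge1}e_j'$ with $e_j\sim e_j'\sim1$, and put $q_n=\sum_{j\le n}(e_j+e_j')$.

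Let $u\in\U_{q_n}$. For $k\ge n$ there is a unitary $w_k$ commuting with $e$ such that $w_kq_nw_k^*=q_{k+n}-q_k$. Then $w_kuw_k^*\to1$ $\sigma$-strongly, so
\[\|\pi(u)\eta-\eta\|=\|\pi(w_kuw_k^*)\eta-\eta\|\to0.\]
Thus $\eta$ is fixed by $\bigcup_n\U_{q_n}$. This subgroup is dense, since $e^{iq_nhq_n}\to e^{ih}$ for $h\in M_\sa$.
\end{proof}

\begin{lemma}\label{lem:decay}
Suppose that $\pi$ has no nonzero invariant vector and that $\zeta$ is controlled by $\varphi$. Then
\[|\ip{\pi(u)\zeta}{\zeta}|^2\le8\|\zeta\|^2\ip{\kappa(u)\xi_\varphi}{\xi_\varphi}\qquad(u\in G).\]
\end{lemma}

\begin{proof}
The vector $\zeta'=\pi(u)\zeta$ is controlled by $\varphi'=u\cdot\varphi$. For $w\in\U_e$ we have $|w-1|^2\le4e$, and $P_e\zeta'$ lies in the closed convex hull of $\pi(\U_e)\zeta'$. So $\|\zeta'-P_e\zeta'\|\le2\varphi'(e)^{1/2}$. In the same way, $\|\zeta-P_{1-e}\zeta\|\le2\varphi(1-e)^{1/2}$. If $e\sim1-e\sim1$, then $P_e\zeta'\perp P_{1-e}\zeta$ by Lemma \ref{lem:Mautner}, and therefore
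\begin{equation}\label{eq:sep}
|\ip{\zeta'}{\zeta}|^2\le8\|\zeta\|^2\big(\varphi(1-e)+\varphi'(e)\big).
\end{equation}

We claim that (\ref{eq:sep}) holds for every projection $e\in M$. By the comparison theorem there is a central projection $z$ such that $f=ze+(1-z)(1-e)$ satisfies $1-f\precsim f$. Since $M$ is properly infinite, $f$ is properly infinite and $f\sim1$. Write $f=\sum_nf_n$ with $f_n\sim1$. Every subprojection of $f$ commutes with $e$. Hence $e_n=e(1-f_n-f_{n+1})+f_n$ is a projection, and it satisfies $e_n\ge f_n$ and $1-e_n\ge f_{n+1}$. Thus $e_n\sim1-e_n\sim1$. As $e_n\to e$ $\sigma$-strongly, the claim follows.

Take for $e$ the support of $(\varphi-\varphi')_+$. The Powers--St\o rmer inequality gives
\[\varphi(1-e)+\varphi'(e)=\tfrac12\big(\varphi(1)+\varphi'(1)-\|\varphi-\varphi'\|\big)\le\ip{\xi_{\varphi'}}{\xi_\varphi}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:T}]
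(i) We have $N=G$, so $\pi$ is continuous for the weak topology of $G$ by Theorem \ref{thm:main}(ii). The group $G$ is dense in $\U(M)$, and $\U(H)$ with the strong operator topology is complete in its two-sided uniformity. Hence $\pi$ extends.

(ii) Let $\zeta$ be controlled by $\varphi$, and put $\rho=\|\kappa(\mu)\|$. Integrating the inequality of Lemma \ref{lem:decay} against $\mu^{*2k}$ gives
\[\|\pi(\mu)^k\zeta\|^4\le\int|\ip{\pi(u)\zeta}{\zeta}|^2\,d\mu^{*2k}(u)\le8\|\zeta\|^2\varphi(1)\rho^{2k}\qquad(k\ge1).\]
So the spectral measure of $\zeta$ for the self-adjoint operator $\pi(\mu)$ is supported in $[-\rho^{1/2},\rho^{1/2}]$. By Lemma \ref{lem:controlled}, $\|\pi(\mu)\|\le\rho^{1/2}$.

(iii) The vector state of $\kappa(u)\xi$ on $A$ is the translate by $u$ of the vector state of $\xi$. Hence $\kappa$ has no nonzero invariant vector. If $\varphi$ is a $Q$-central state, then $\xi_\varphi$ is fixed by $\kappa(Q)$, so $Q$ is not a Kazhdan set.

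Conversely, suppose that there is no $Q$-central state. By weak$^*$ compactness of the state space, there is a finite $F\subset Q$ with no $F$-central state. Let $\mu$ be uniform on $F\cup F^{-1}\cup\{1\}$. Since $\mu(\{1\})>0$, the spectrum of $\kappa(\mu)$ does not contain $-1$. If it contained $1$, there would be unit vectors $\xi_n$ with $\|\kappa(u)\xi_n-\xi_n\|\to0$ for $u\in F$, and a cluster point of their vector states would be $F$-central. Thus $\rho=\|\kappa(\mu)\|<1$. By (ii), every unit vector $\xi$ in a representation without nonzero invariant vectors satisfies
\[\max_{u\in F}\|\pi(u)\xi-\xi\|^2\ge2\big(1-\ip{\pi(\mu)\xi}{\xi}\big)\ge2(1-\rho^{1/2}).\]
So $F$, and hence $Q$, is a Kazhdan set. Taking $Q=G$ gives the last assertion.
\end{proof}

\begin{corollary}
The unitary group of every properly infinite von Neumann algebra has a finite Kazhdan set for the norm topology, and hence also for the strong operator topology. For $\U(\ell^2(\mathbb{F}_2))$ with the norm topology, the left translations by the two free generators form a Kazhdan set.
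\end{corollary}

\begin{proof}
Such an algebra has no tracial state, and its unitary group is connected. A state which is central for the two translations would restrict to an invariant mean on $\ell^\infty(\mathbb{F}_2)$.
\end{proof}

\begin{corollary}
If $A$ has no tracial state, then $\U(A)$ has property {\rm(T)} if and only if the discrete group $\U(A)/\U_0(A)$ does. If $A$ is purely infinite and simple, this happens if and only if $K_1(A)$ is finite. In particular $\U(\mathcal{O}_n)$ has property {\rm(T)} for $2\le n\le\infty$.
\end{corollary}

\begin{proof}
Property (T) passes to quotients. Conversely, suppose that a representation of $\U(A)$ almost has invariant vectors. The space of $G$-fixed vectors is $\U(A)$-invariant. By Theorem \ref{thm:T}, applied to its orthogonal complement, almost invariant vectors are close to this space. So the representation of $\U(A)/G$ on it almost has invariant vectors, and it has a nonzero invariant vector if $\U(A)/G$ has (T). For purely infinite simple $A$ we have $\U(A)/G\cong K_1(A)$, and $K_1(\mathcal{O}_n)=0$ \cite{Cuntz}.
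\end{proof}

\begin{corollary}\label{cor:nuclear}
For a separable unital nuclear C$^*$-algebra $A$, the following conditions are equivalent.
\begin{list}{}{}
\item[{\rm(i)}] $\U_0(A)$ has property {\rm(T)}.
\item[{\rm(ii)}] $A$ has property {\rm(T)} in the sense of {\rm\cite{Bekka06}}, with no trace required. That is, there are a finite $F\subset A$ and $\varepsilon>0$ such that every Hilbert $A$-bimodule having a unit vector $\xi$ with $\max_{x\in F}\|x\xi-\xi x\|<\varepsilon$ has a nonzero central vector.
\item[{\rm(iii)}] $A=A_1\oplus A_2$, where $A_1$ is finite-dimensional and $A_2$ has no tracial state. Either summand may be zero.
\end{list}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) Let $Q$ be a compact Kazhdan set with constant $4\varepsilon$, and let $F$ be a finite $\varepsilon$-net in $Q$. A vector as in (ii) is moved by at most $3\varepsilon$ under $Q$ in the representation $\xi\mapsto u\xi u^*$. So there is a nonzero $G$-invariant vector, and it is central.

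(ii)$\Rightarrow$(iii) This is Brown's theorem \cite{Brown}.

(iii)$\Rightarrow$(i) By Theorem \ref{thm:T}, $\U_0(A)$ is the product of a compact group and a group with property (T).
\end{proof}

\section*{Appendix}
We prove the inequality used in Proposition \ref{prop:add}. For abelian algebras it follows from Maurey's work \cite{Maurey}. For operators into Banach spaces of finite cotype, inequalities of this form are due to Pisier \cite{Pisier}. Our proof is modelled on the extremal arguments of \cite{Haagerup85,Pisier}. Since $L^{1/2}$ is not locally convex, we use its complex convexity \cite{DGT}, and we obtain the state from an auxiliary convex function. No approximation property is needed.

\begin{theoremA}
There is an absolute constant $C$ with the following property. Let $B$ be a unital C$^*$-algebra, $\Omega$ a probability space, and $W\colon B\to L^{1/2}(\Omega)$ a complex linear map. Put $\Theta(x)=(\E|Wx|^{1/2})^2$, and suppose that $\Theta(x)\le\|x\|$ for all $x\in B$. Then there is a state $\varphi$ of $B$ with
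\[\Theta(a)\le C\varphi(a^4)^{1/4}\qquad(a\in B_\sa).\]
\end{theoremA}

\begin{proof}
\textbf{Step 1.} The function $\Theta^{1/2}$ is subadditive, hence uniformly continuous. If $y(z)$ is a $B$-valued polynomial, then $z\mapsto|Wy(z)|^{1/2}$ is subharmonic at each point of $\Omega$, so $\Theta(y(z))^{1/2}$ is subharmonic. By approximation this holds for every entire $y$, and then $\Theta(y(z))^2$ is subharmonic too.

For $|t|\le1$, Parseval's identity applied to $(1+tz)^{1/4}$ gives $\int_{\mathbb{T}}|1+tz|^{1/2}dz\ge1+|t|^2/16$, where $dz$ is the normalized Haar measure. By homogeneity, and by exchanging $s$ and $t$ if $|t|>|s|$, we obtain
\[\int_{\mathbb{T}}|s+tz|^{1/2}dz\ge\big(|s|^2+\tfrac14|t|^2\big)^{1/4}\qquad(s,t\in\mathbb{C}).\]
Integrating over $\Omega$ and using the reverse Minkowski inequality in $L^{1/4}$, we get
\begin{equation}\label{eq:PL}
\Theta(y)^2+\tfrac14\Theta(a)^2\le\sup_{|z|=1}\Theta(y+za)^2\qquad(y,a\in B).
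\end{equation}

\textbf{Step 2.} For $w\in B_+$ put
\[D_w=\Big\{y\in B:\begin{pmatrix}w&y\\y^*&w\end{pmatrix}\ge0\Big\}.\]
These sets increase with $w$, and $D_w+D_{w'}\subset D_{w+w'}$. The set $D_1$ is the unit ball. If $r,s$ are invertible and $rr^*=s^*s=w$, then $D_w=rD_1s$. Also $za\in D_{|a|}$ for $a\in B_\sa$ and $|z|=1$. For positive invertible $h$ define
\[U(h)=\sup\{\Theta(y)^2:y\in D_{h^{-1}}\}\le\|h^{-1}\|^2.\]

We claim that $U$ is convex. Let $h_t=(1-t)h_0+th_1$ with $0<t<1$. Put
\[m=h_0^{-1/2}h_1h_0^{-1/2},\qquad r(z)=h_0^{-1/2}m^{-z/2},\qquad s(z)=m^{-z/2}h_0^{-1/2}.\]
Then $r(z)r(z)^*=s(z)^*s(z)=w_{\mathrm{Re}\,z}$, where $w_t=h_0^{-1/2}m^{-t}h_0^{-1/2}$. We have $w_0=h_0^{-1}$ and $w_1=h_1^{-1}$. From $m^t\le1-t+tm$ we get $h_t^{-1}\le w_t$. So any $y\in D_{h_t^{-1}}$ has the form $r(t)xs(t)$ with $\|x\|\le1$. The function $\Theta(r(z)xs(z))^2$ is bounded and subharmonic on the strip $0\le\mathrm{Re}\,z\le1$. It is at most $U(h_j)$ on the line $\mathrm{Re}\,z=j$, for $j=0,1$. The three lines theorem for subharmonic functions gives $\Theta(y)^2\le(1-t)U(h_0)+tU(h_1)$, which proves the claim.

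\textbf{Step 3.} Being convex and locally bounded on an open subset of $B_\sa$, the function $U$ has a subgradient at $1$. Thus there is a bounded hermitian functional $\chi$ with
\[U(h)\ge U(1)-\chi(h-1)\]
for all positive invertible $h$. Since $U$ is decreasing, $\chi\ge0$. Since $U(t1)=t^{-2}U(1)$, we have $\chi(1)=2U(1)\le2$. Choose a state $\varphi$ with $\chi\le2\varphi$.

Let $a\in B_\sa$ with $\|a\|\le\frac12$. If $y\in D_{1-|a|}$, then $y+za\in D_1$ for all $|z|=1$. So (\ref{eq:PL}) gives
\[\tfrac14\Theta(a)^2\le U(1)-U\big((1-|a|)^{-1}\big)\le\chi\big(|a|(1-|a|)^{-1}\big)\le4\varphi(|a|).\]
By homogeneity,
\begin{equation}\label{eq:21}
\Theta(a)^2\le32\|a\|\varphi(|a|)\qquad(a\in B_\sa).
\end{equation}

\textbf{Step 4.} Suppose that $\varphi(a^4)\le1$. Let $g_j(s)=\max(-2^j,\min(s,2^j))$ and $a_j=g_{j+1}(a)-g_j(a)$ for $j\ge0$. Then $a=g_0(a)+\sum_ja_j$, and the sum is finite. We have $\|a_j\|\le2^j$ and $|a_j|\le8^{-j}a^4$. By (\ref{eq:21}), $\Theta(a_j)^2\le32\cdot4^{-j}$. Hence
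\[\Theta(a)^{1/2}\le1+\sum_{j\ge0}(32\cdot4^{-j})^{1/4},\]
which is an absolute constant. The theorem follows by homogeneity.
\end{proof}

\end{document}
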